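# Compact real forms of basic Lie superalgebras: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioresi and Gavarini state an existence and uniqueness theorem for compact and super-compact real forms of simple contragredient Lie superalgebras. We derive its assertions on the existence of compact forms from one polar decomposition and Schur's lemma. Its other two assertions, super-compactness and uniqueness up to inner automorphisms, are false as stated. We give counterexamples and prove sharp replacements.

## 1. Introduction

### Definitions

As in [FG, §5], $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ is one of the following complex Lie superalgebras.

* **Type 1:** $\mathfrak{sl}(m|n)$ with $m>n\ge1$, $\mathfrak{psl}(n|n)$ with $n\ge2$, and $\mathfrak{osp}(2|2n)$.
* **Type 2:** $\mathfrak{osp}(m|2n)$ with $m\ne2$, $G(3)$, $F(4)$, and $D(2,1;a)$ with $a$ real.

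We always assume $\mathfrak g_1\neq0$. The parameters $a$, $1/a$ and $-1-a$ give isomorphic algebras, so we take $a\ge1$. Non-real $a$ is treated in Remark 2.

Let $\pi$ be the parity automorphism. A *real structure* is an antilinear automorphism $\phi$ of $\mathfrak g$ with $\phi^2=1$ (*standard*) or $\phi^2=\pi$ (*graded*). It is *compact* if the fixed algebra $\mathfrak g_0^\phi$ preserves a Hermitian inner product on $\mathfrak g_1$; see also Remark 1. The *inner* automorphisms are those generated by $\exp(\operatorname{ad}\mathfrak g_0)$.

Let $V=V_0\oplus V_1$ be an orthogonal sum of finite-dimensional Hilbert spaces. Write $P$ for its parity operator and $\dagger$ for the ordinary adjoint. The graded unitary structure on $\mathfrak{gl}(V)$ is minus the conjugate supertranspose [FG, §4.4]:
$$X^*=-X^\dagger\quad(X\text{ even}),\qquad X^*=X^\dagger P\quad(X\text{ odd}).$$
Exchanging $V_0$ and $V_1$ gives the other sign convention on odd elements.

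A graded structure $\phi$ is *super-compact* if, for some $V$, there is an embedding $\mathfrak g\subset\mathfrak{gl}(V)$ with $\phi x=x^*$. This is [FG, Definition 5.9], where it is phrased as an inclusion of fixed-point functors. To compare the two, evaluate the functors on $\mathbb C$ and on the points $\zeta\otimes x+\tilde\zeta\otimes\phi x$, with $\zeta$ and $x$ odd. Adding a trivial summand makes $\dim V_1$ even if desired.

A super-compact structure is compact, since $\mathfrak g_0^\phi$ preserves $\operatorname{tr}(xy^\dagger)$.

### The statement in [FG]

Theorem B of [FG] asserts:

* (a) $\mathfrak g$ has a graded super-compact structure;
* (b) in type 1, it has a standard compact structure;
* (c) in type 2, it has no standard compact structure;
* these structures are unique up to inner automorphisms.

**The first and last assertions are false**, so the theorem cannot be proved as printed.

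For uniqueness, consider the two real forms of $\mathfrak{sl}(2|1)$ whose even elements are skew-Hermitian and whose odd elements are
$$X=\begin{pmatrix}0&b\\ \pm i\,b^\dagger&0\end{pmatrix}.$$
Both are compact, and $\operatorname{tr}X^2=\pm2i\|b\|^2$. Inner automorphisms are matrix conjugations and preserve the ordinary trace. Hence they cannot exchange the two forms.

The proof of (a) in [FG] asserts that a form equal to $(x,\omega y)$ on $\mathfrak g_0$ is positive definite, where $(\,,)$ is the invariant form. But $(h_\alpha,\omega h_\alpha)=-(\alpha,\alpha)=0$ for each isotropic root $\alpha$. Theorem 2 shows that no other choice of representation repairs this in general.

### Results

**Theorem 1.**

* **(a)** $\mathfrak g$ has a graded compact structure $\omega$.
* **(b)** In type 1, $\mathfrak g$ has a standard compact structure $\sigma$.
* **(c)** In type 2, $\mathfrak g$ has no standard compact structure.
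* **(d)** Every compact structure is conjugate under $\operatorname{Aut}\mathfrak g$ to $\omega$, to $\pi\omega$, or (in type 1) to $\sigma$.
* **(e)** If $\mathfrak g\ne\mathfrak{psl}(n|n)$, there are exactly two inner conjugacy classes of graded compact structures, those of $\omega$ and $\pi\omega$. In type 1 there are also exactly two standard classes, those of $\sigma$ and $\pi\sigma$. For $\mathfrak{psl}(n|n)$ there are instead uncountably many classes of each kind.

**Theorem 2.** The algebra $\mathfrak g$ has a graded super-compact structure if and only if it is
$$\mathfrak{sl}(m|n)\ (m\ne n),\qquad \mathfrak{osp}(m|2n),\qquad\text{or}\qquad D(2,1;a)\ \text{ with } a\in\{1,2,3,\dots\}.$$
In these cases every graded compact structure is super-compact.

Section 4 treats the supergroup statements, Theorems A and C of [FG].

### Earlier work and what is new

Real forms were classified by Kac [K], Parker [Pa] and Serganova [Se], and later by Chuah [C] using Vogan diagrams. Pellegrini [Pe] read off the existence of graded compact forms from Serganova's tables. Thus Theorem 1(a)–(d) is essentially known. The proof in [FG] uses a presentation by generators, Parker's lemmas, Chuah's description of automorphisms, and separate matrix computations in types $A$ and $C$. Our proof of Theorem 1 uses none of these.

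The link between quaternionic representations and Lie superalgebras, on which our proof rests, appears in the Faulkner construction [F].

Representations with $\phi x=x^*$ are, up to conventions, the *grade star* representations of Scheunert, Nahm and Rittenberg [SNR]. The matrix examples are classical. Van der Jeugt [V] studied such representations of $D(2,1;a)$. I have not been able to consult that paper, and I claim no priority for that case of Theorem 2. The standard analogue of the obstruction for $\mathfrak{psl}(n|n)$ is [AN, Proposition 3.5].

The contributions here are the short proof of Theorem 1, the corrected count (e), and the complete list in Theorem 2 with an elementary proof.

### Facts used

Besides the classical theory of compact and semisimple Lie algebras, we use the following standard descriptions [K, Sch], and the root data recalled in §3.

1. $\mathfrak g$ is simple and $\mathfrak g_0$ is reductive. There is a nondegenerate even supersymmetric invariant form $(\,,)$, unique up to a scalar. It is symplectic on $\mathfrak g_1$.
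2. In type 2, $\mathfrak g_0$ is semisimple and $\mathfrak g_1$ is irreducible.
3. In type 1 there is a $\mathbb Z$-grading $\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$. The modules $\mathfrak g_\pm$ are irreducible and isotropic, and they are non-isomorphic except for $\mathfrak{psl}(2|2)$. For $\mathfrak{psl}(n|n)$, $\mathfrak g_0$ is semisimple. Otherwise its centre is $\mathbb Cz$, where $\operatorname{ad}z=\pm1$ on $\mathfrak g_\pm$.
4. The form can be scaled so that it is a real multiple of the Killing form on each simple ideal of $\mathfrak g_0$, and $(z,z)$ is real. We fix any such scaling.

Put $z=0$ when $\mathfrak g_0$ is semisimple. In type 1, let $d_t$ for $t\in\mathbb C^\times$ be the automorphism acting by $t^{\pm1}$ on $\mathfrak g_\pm$ and trivially on $\mathfrak g_0$. Thus $d_{-1}=\pi$.

## 2. Proof of Theorem 1

**Lemma.** Let $f:\mathfrak g\to\mathfrak g$ be an even antilinear bijection such that $(fx,fy)=\overline{(x,y)}$ and $f[y,\xi]=[fy,f\xi]$ for all $x,y\in\mathfrak g$ and $\xi\in\mathfrak g_0$. Then $f$ preserves all brackets. The same holds for linear $f$, without the bar.

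*Proof.* For odd $x,y$ and even $\xi$,
$$([fx,fy],f\xi)=(fx,f[y,\xi])=\overline{(x,[y,\xi])}=\overline{([x,y],\xi)}=(f[x,y],f\xi).$$
The form is nondegenerate on $\mathfrak g_0$. ∎

By simplicity, $\mathfrak g_0$ acts faithfully on $\mathfrak g_1$. So the real forms of $\mathfrak g_0$ that preserve an inner product on $\mathfrak g_1$ are exactly
$$\mathfrak k=(\text{a compact form of }[\mathfrak g_0,\mathfrak g_0])\oplus i\mathbb Rz .$$
They are all conjugate by inner automorphisms. Fix one, and let $\tau$ be the corresponding conjugation of $\mathfrak g_0$. By Fact 4, $(\tau\xi,\tau\xi')=\overline{(\xi,\xi')}$.

**Proof of (a).** Choose a $\mathfrak k$-invariant inner product $\langle x|y\rangle$ on $\mathfrak g_1$, linear in $x$, with $\mathfrak g_+\perp\mathfrak g_-$ in type 1. Define an antilinear bijection $T$ by
$$(x,Ty)=\langle x|y\rangle .$$
It commutes with $\mathfrak k$. Skew-symmetry gives $\langle Tx|y\rangle=-\langle Ty|x\rangle$, and hence $\langle -T^2x|y\rangle=\langle Ty|Tx\rangle$. So $-T^2$ is positive definite.

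Its positive square root $S$ is a real polynomial in $T^2$. Therefore $J=TS^{-1}$ commutes with $\mathfrak k$ and satisfies $J^2=-1$. Moreover $(x,Jy)=\langle x|S^{-1}y\rangle$ is a positive definite Hermitian form, so
$$(Jx,Jy)=\overline{(y,J^2x)}=\overline{(x,y)}.$$
By the Lemma, $\omega=\tau\oplus J$ is a graded compact structure. It satisfies
$$(x,\omega x)>0\qquad(0\ne x\in\mathfrak g_1).\tag{1}$$

**Proof of (b).** The subspaces $\mathfrak g_\pm$ are Lagrangian for $(\,,)$ and orthogonal for $\langle\,|\,\rangle$. So $T$ exchanges them, and hence so does $\omega$. It follows that $\omega d_t=d_{1/\bar t}\,\omega$, which gives
$$(d_t\omega)^2=d_{t/\bar t}\,\pi,\qquad d_s(d_t\omega)d_s^{-1}=d_{|s|^2t}\,\omega .\tag{2}$$
In particular, $\sigma=d_i\omega$ is a standard compact structure.

**Proof of (c).** Let $\phi$ be compact, and construct $J$ from $\mathfrak k=\mathfrak g_0^\phi$. By Schur's lemma, $\phi=cJ$ on $\mathfrak g_1$ for a scalar $c$. Then $\phi^2=-|c|^2\neq1$ on $\mathfrak g_1$.

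**Proof of (d) and (e).** Let $\phi$ be compact. After an inner conjugation, $\phi=\tau$ on $\mathfrak g_0$. Then $\eta=\phi\omega^{-1}$ is a linear automorphism fixing $\mathfrak g_0$ pointwise. By Fact 1 it preserves the form.

In type 2, Schur's lemma gives $\eta\in\{1,\pi\}$. In type 1 it gives $\eta=d_t$, provided that $\phi$ exchanges $\mathfrak g_\pm$. This is automatic unless $\mathfrak g=\mathfrak{psl}(2|2)$.

For $\mathfrak{psl}(2|2)$ we have $\mathfrak g_1=W\otimes\mathbb C^2$, with $W$ an irreducible orthogonal module. The irreducible submodules form a projective line on which $\phi$ acts antiholomorphically. So $\phi L\ne L$ for one of them. By the Lemma, $SL(\mathbb C^2)$ acts by automorphisms of $\mathfrak g$ fixing $\mathfrak g_0$, and it can move $(L,\phi L)$ to $(\mathfrak g_+,\mathfrak g_-)$. After this further conjugation, $\phi$ exchanges $\mathfrak g_\pm$.

Thus in type 1 we may assume $\phi=d_t\omega$. By (2), $t$ is real in the graded case and imaginary in the standard case. Conjugation by a suitable $d_s$ makes $|t|=1$, and $d_s$ is inner when $z\ne0$. This leaves $\omega,\pi\omega,\sigma,\pi\sigma$.

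To separate the classes, put $H_\phi(x,y)=(x,\phi y)$ on $\mathfrak g_1$. If an automorphism $\gamma$ preserves $(\,,)$, as inner ones do, then
$$H_{\gamma\phi\gamma^{-1}}(\gamma x,\gamma y)=H_\phi(x,y).$$
By (1), $H_\omega>0$ and $H_{\pi\omega}<0$. So $\omega$ and $\pi\omega$ are not inner conjugate.

In type 1, inner automorphisms preserve $\mathfrak g_\pm$, and $H_{d_t\omega}=t^{\mp1}H_\omega$ on $\mathfrak g_\pm$. Hence $t/|t|$ is an inner invariant. For $\mathfrak{psl}(n|n)$, inner automorphisms have determinant $1$ on $\mathfrak g_+$, because $\mathfrak g_0$ is semisimple. The Gram determinant of $H_\phi$ in a fixed basis of $\mathfrak g_+$ is then invariant too, and hence so is $|t|$. This proves (e).

Finally, in type 1 there is a form-preserving automorphism $\chi$ exchanging $\mathfrak g_\pm$. One takes minus the supertranspose, or a reflection in $O(2)$ for $\mathfrak{osp}(2|2n)$. The structure $\chi\sigma\chi^{-1}$ exchanges $\mathfrak g_\pm$ and has invariant $t/|t|=-i$. So it is conjugate to $\pi\sigma$, which proves (d). ∎

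**Remark 1.** One might ask only that $\mathfrak g_0^\phi$ be compact as an abstract Lie algebra. For standard $\phi$ this changes nothing. Indeed $\phi z=\pm z$, so the only new possibility is $\phi z=z\ne0$. Then $\phi$ preserves $\mathfrak g_+$, which must therefore be a self-dual $[\mathfrak g_0,\mathfrak g_0]$-module. This happens only for $\mathfrak{osp}(2|2n)$, including $\mathfrak{sl}(2|1)\cong\mathfrak{osp}(2|2)$. There $\mathfrak g_+=\mathbb C^{2n}$ is quaternionic, and the proof of (c) excludes $\phi^2=1$.

**Remark 2.** For non-real $a$, $D(2,1;a)$ has no compact structure of either kind. Such a $\phi$ would preserve the three simple ideals of $\mathfrak g_0$. On these the form is $b_1,b_2,b_3$ times the Killing form. Since $\overline{(\phi x,\phi y)}$ is a multiple of $(x,y)$, the ratios $b_i/b_j$ are real, and so $a$ is real.

**Remark 3.** Up to $\pi$, our $\omega$ is that of [FG, Proposition 5.2]. Take distinguished Chevalley generators for a Cartan subalgebra stable under $\tau$. Then $\omega h_i=-h_i$ and $\omega x_i^+=c_ix_i^-$. Applying $\omega$ to $[x_i^+,x_i^-]=h_i$ shows that $c_i$ is real, and compactness gives $c_i<0$ for the even generators. Rescale so that $|c_i|=1$. Replacing $\omega$ by $\pi\omega$ if necessary gives $c_i=1$ for the single odd generator.

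## 3. Proof of Theorem 2

Super-compactness is preserved by conjugation under $\operatorname{Aut}\mathfrak g$. It is also preserved by $\phi\mapsto\pi\phi$, as one sees by exchanging $V_0$ and $V_1$. By Theorem 1(d), either all graded compact structures on $\mathfrak g$ are super-compact or none is.

For necessity we may therefore assume $\mathfrak g\subset\mathfrak{gl}(V)$ with $\omega x=x^*$. Here $\omega$ may be constructed from any scaling of the form allowed by Fact 4.

Let $\mathfrak h$ be the complexification of a Cartan subalgebra of $\mathfrak k$. Define $h_\alpha\in\mathfrak h$ by $(h_\alpha,h)=\alpha(h)$. If $x$ is an odd vector of weight $\alpha$, then $\omega x$ has weight $-\alpha$. By (1) we can *normalize* $x$ so that $(x,\omega x)=1$. Invariance of the form then gives
$$h_\alpha=[x,\omega x]=(xx^\dagger-x^\dagger x)P.\tag{3}$$
So for a homogeneous vector $v\in V$ of weight $\mu$ and parity $|v|$,
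$$(-1)^{|v|}(\mu,\alpha)\,\|v\|^2=\|(\omega x)v\|^2-\|xv\|^2.\tag{4}$$

### 3.1. Excluding $\mathfrak{psl}(n|n)$

Let $(x_j)$ be a basis of $\mathfrak g_+$ consisting of normalized weight vectors. Their weights sum to zero, since $\mathfrak g_0$ is semisimple. By (3),
$$\sum_j x_jx_j^\dagger=\sum_j x_j^\dagger x_j .$$
Hence a vector killed by all the $x_j$ is killed by all the $x_j^\dagger$.

The $x_j$ anticommute and have square zero, so there is a longest nonzero product of them. Take $v\ne0$ in its image. All the $x_j$ kill $v$, and $v=x_ju$ for some $j$ and $u$. Then $\|v\|^2=\langle u|x_j^\dagger v\rangle=0$, a contradiction.

### 3.2. The exceptional algebras

Here $\mathfrak g_0=\mathfrak{sl}_2\oplus\mathfrak s$ and $\mathfrak g_1=\mathbb C^2\otimes U$, with the following data.

| $\mathfrak g$ | $\mathfrak s$ | weights of $U$ |
|---|---|---|
| $G(3)$ | $G_2$ | $0$ and the six short roots |
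| $F(4)$ | $\mathfrak{so}_7$ | $\frac12(\pm1,\pm1,\pm1)$ |
| $D(2,1;a)$ | $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ | $\pm\varepsilon_1\pm\varepsilon_2$ |

Let $\pm\delta$ be the weights of $\mathbb C^2$, and let $\theta$ be the highest weight of $U$. Scale the form so that $(\delta,\delta)=-1$. It is then positive definite on the real span of the weights of $\mathfrak s$, and $(\theta,\theta)=1$. In the last row, $\varepsilon_1\perp\varepsilon_2$, and their squared lengths are $1/(1+a)$ and $a/(1+a)$.

For each weight $\nu$ of $U$, let $x_\nu$ be a normalized odd vector of weight $\delta+\nu$.

Let $p$ be the largest coefficient of $\delta$ in a weight of $V$. Since $\mathfrak{sl}_2$ acts nontrivially, $p\ge1$. Choose a homogeneous $\mathfrak s$-highest vector $v$ of weight $p\delta+\lambda$. Then $\lambda$ is dominant, and every $x_\nu$ kills $v$.

Apply (4) to $v$ and $x_{-\theta}$. Since $-p-(\lambda,\theta)<0$, the vector $v$ is odd and
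$$w=(\omega x_{-\theta})v\ne0 .$$
Applying (4) to $v$ and $x_\theta$ now gives
$$(\lambda,\theta)\le p.\tag{5}$$

The vector $w$ is even and has weight $(p-1)\delta+\lambda+\theta$. For $\nu\ne-\theta$ we have
$$x_\nu w=[x_\nu,\omega x_{-\theta}]v=0,$$
because the bracket is even and its weight $\nu+\theta$ is a nonzero sum of positive roots of $\mathfrak s$. By (4),
$$(\lambda+\theta,\nu)\ge p-1\ge0\qquad(\nu\ne-\theta).$$
Using both $\nu$ and $-\nu$, we obtain
$$p=1,\qquad(\lambda+\theta,\nu)=0\quad\text{for all weights }\nu\ne\pm\theta\text{ of }U.\tag{6}$$

For $G(3)$ and $F(4)$, these $\nu$ span the dual of the Cartan subalgebra of $\mathfrak s$. So $\lambda=-\theta$, which is not dominant. This excludes both algebras.

For $D(2,1;a)$, write $\lambda=q\varepsilon_1+r\varepsilon_2$ with integers $q,r\ge0$. Then (6) and (5) read
$$q+1=a(r+1),\qquad q+ar\le1+a .$$
If $r=0$, then $a=q+1$. If $r\ge1$, then $q\ge r$ because $a\ge1$, and the inequality forces $q=r=1$, so $a=1$. In both cases $a$ is an integer. This proves necessity.

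### 3.3. Existence

It suffices to find a copy of $\mathfrak g$ in some $\mathfrak{gl}(V)$ that is stable under $*$.

For $\mathfrak{sl}(m|n)$, take the defining representation. Do the same for $\mathfrak{osp}(m|2n)$. Its even part is stable under $\dagger$. Its odd elements are $\left(\begin{smallmatrix}0&b\\ \Omega b^t&0\end{smallmatrix}\right)$, with $\Omega$ the standard symplectic matrix, and $*$ replaces $b$ by $\bar b\,\Omega$.

Now let $a$ be a positive integer. Let $E_1,E_2,E_3$ be copies of $\mathbb C^2$, each with the symplectic form $\langle e_1,e_2\rangle=1$. On the symmetric algebra of $E_i$, write $u$ for multiplication by $u\in E_i$, and $\partial_u$ for the derivation extending $\langle u,\cdot\rangle$. For $u,u'\in E_i$ put
$$c=\langle u,u'\rangle,\qquad Q=u\partial_{u'}+u'\partial_u\in\mathfrak{sl}(E_i).$$
On $S^dE_i$ we have $u'\partial_u-u\partial_{u'}=dc$. Hence, as operators on $S^dE_i$,
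$$u\partial_{u'}=\tfrac12(Q-dc),\qquad\partial_u\,u'=\tfrac12\bigl(Q+(d+2)c\bigr).\tag{7}$$

In the standard model [Sch], $D(2,1;a)$ has even part $\bigoplus\mathfrak{sl}(E_i)$ and odd part $E_1\otimes E_2\otimes E_3$. The bracket of $x=u\otimes v\otimes w$ and $x'=u'\otimes v'\otimes w'$ is
$$[x,x']=\tfrac12\bigl((a+1)c_2c_3Q_1-a\,c_1c_3Q_2-c_1c_2Q_3\bigr),\tag{8}$$
where $c_i,Q_i$ are formed from the $i$-th factors.

Inside $S(E_1\oplus E_2\oplus E_3)$ take
$$V_0=E_2\otimes S^aE_3,\qquad V_1=E_1\otimes S^{a-1}E_3 .$$
Let $\mathfrak g_0$ act naturally, and let $x$ act by $u\,\partial_v\partial_w+\partial_u\,v\,w$. This assignment is $\mathfrak g_0$-equivariant. By (7),
$$xx'|_{V_0}=\tfrac14c_1(Q_2-c_2)(Q_3-ac_3),\qquad xx'|_{V_1}=\tfrac14c_2(Q_1-c_1)\bigl(Q_3+(a+1)c_3\bigr).$$
Exchanging $x$ and $x'$ changes the sign of each $c_i$ and fixes each $Q_i$. Also $Q_1=0$ on $V_0$ and $Q_2=0$ on $V_1$. Therefore $xx'+x'x$ equals (8). We have a nonzero representation, which is faithful because $\mathfrak g$ is simple.

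Give the polynomials the Fock inner product, for which $e_j^\dagger=\partial/\partial e_j$. Let $u\mapsto\hat u$ be the antilinear map with $\hat e_1=-e_2$ and $\hat e_2=e_1$. Then $u^\dagger=\partial_{\hat u}$ and $\partial_u^\dagger=-\hat u$. So $\mathfrak g_0$ is stable under $\dagger$, and
$$x^\dagger P=(\partial_{\hat u}\,\hat v\,\hat w-\hat u\,\partial_{\hat v}\partial_{\hat w})P=-(\partial_{\hat u}\,\hat v\,\hat w+\hat u\,\partial_{\hat v}\partial_{\hat w}).$$
This is the action of $-\hat u\otimes\hat v\otimes\hat w$. Hence $\mathfrak g$ is stable under $*$. ∎

## 4. Supergroups

View a connected complex Lie supergroup $G$ as a Harish-Chandra pair $(G_0,\mathfrak g)$. A real structure on $G$ consists of a real structure $\phi$ on $\mathfrak g$ and an antiholomorphic involution of the group $G_0$ with differential $\phi|_{\mathfrak g_0}$. It is *compact* if its fixed group in $G_0$ is compact. A graded structure is *super-compact* if it is induced by an embedding in some $GL(V)$ with its graded unitary structure.

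The following corrects Theorem C of [FG].

**Corollary 3.** Let $\mathfrak g$ be as in §1, and let $Z$ be the identity component of the centre of $G_0$.

1. If $Z\not\cong\mathbb C$, differentiation is a bijection between compact structures on $G$ and on $\mathfrak g$. Hence Theorem 1(a), (b), (c), (e) hold for $G$.
2. If $Z\cong\mathbb C$, then $G$ has no compact structure. This includes the simply connected groups of $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(2|2n)$.
3. Some connected $G$ with Lie superalgebra $\mathfrak g$ has a graded super-compact structure if and only if $\mathfrak g$ is listed in Theorem 2.

*Proof.* A compact structure on $G$ is determined by its differential, which is compact by averaging an inner product.

Conversely, let $\phi$ be compact and put $\mathfrak k=\mathfrak g_0^\phi$. The universal cover of $G_0$ has the polar decomposition $\tilde K\exp(i\mathfrak k)$. Here $\tilde K=\exp(i\mathbb Rz)\times K'$, with $K'$ compact and semisimple. On the cover, $\phi$ integrates to $ue^{i\xi}\mapsto ue^{-i\xi}$.

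The kernel $\Gamma$ of the covering acts trivially on $\mathfrak g_1$. Uniqueness of polar decomposition in $GL(\mathfrak g_1)$, with faithfulness of $\mathfrak g_0$ on $\mathfrak g_1$, gives $\Gamma\subset\tilde K$. So the involution descends to $G_0$, with fixed group $\tilde K/\Gamma$.

Since $K'$ has finite centre, this group is compact exactly when $z=0$ or $\Gamma$ meets $\exp(i\mathbb Rz)$ nontrivially. That is the condition $Z\not\cong\mathbb C$, which proves 1 and 2.

For 3, differentiate an embedding in $GL(V)$. Conversely, take the connected subsupergroup of $GL(V)$ belonging to a $*$-stable copy of $\mathfrak g$. ∎

We do not determine which covers of the groups in part 3 remain super-compact.

Theorem A of [FG] is correct, and is deduced there from an explicit equivalence with Harish-Chandra pairs. It also follows directly from the usual polar decomposition argument.

**Proposition 4.** Let $\Phi$ be a real structure on any complex algebraic supergroup $G$, with differential $\phi$. Let $A$ be a commutative superalgebra with a conjugation of the same kind, and put $\phi_A(b\otimes x)=\tilde b\otimes\phi x$. Then $(g_0,Y)\mapsto g_0\exp Y$ is a natural bijection
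$$G_0(A_0)^\Phi\times(A_1\otimes\mathfrak g_1)^{\phi_A}\longrightarrow G(A)^\Phi .$$
In particular, the real form is a product of two representable functors, and so is representable.

*Proof.* Let $N$ be the nil ideal generated by $A_1$. In characteristic zero, $\exp$ is a natural bijection from $(N\otimes\mathfrak g)_0$ onto the kernel of $G(A)\to G(A/N)$. The parity automorphism $\pi$ of $A$ is trivial modulo $N$, and its fixed group in $G(A)$ is $G_0(A_0)$.

So for $g\in G(A)$ there is a unique $Y\in(N\otimes\mathfrak g)_0$ with $\pi(g)^{-1}g=\exp2Y$. Applying $\pi$ inverts this element. Hence $\pi Y=-Y$, that is, $Y\in A_1\otimes\mathfrak g_1$. Then $g_0=g\exp(-Y)$ is fixed by $\pi$.

Any factorization $g=g_0\exp Y$ of this kind satisfies $\pi(g)^{-1}g=\exp2Y$, so it is unique. Finally, $\Phi(g_0\exp Y)=\Phi(g_0)\exp(\phi_AY)$. By uniqueness, $g$ is fixed exactly when $g_0$ and $Y$ are. ∎
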